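\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{question}[defin]{Question}

\newcommand{\cc}{\mathfrak c}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F_2}
\newcommand{\ulim}[1]{#1\text{-}\lim}

\begin{document}

\title[Products of countably compact groups]{Closed subgroups of products of countably compact groups (and products of selectively pseudocompact groups) in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that every precompact Abelian group is a quotient, and also a continuous isomorphic image, of a closed subgroup of a product of countably compact Abelian groups. On the other hand, a countable sequentially complete precompact Abelian group need not be such a subgroup. This settles problems of Dikranjan and Tkachenko. The same method gives in ZFC, for each $k\geq 1$, a group whose $k$-th power is countably compact and whose $(k+1)$-st power is not even selectively pseudocompact, which settles the productivity problem of Garc\'ia-Ferreira and Tomita.
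\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Comfort and Ross \cite{CR} proved in 1966 that products of pseudocompact groups are pseudocompact. Two countably compact groups whose product is not countably compact were obtained by van Douwen \cite{vD} from Martin's Axiom, by Tomita and Watson \cite{TW} from two incomparable selective ultrafilters, and by Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} in ZFC. For ZFC results on small powers, see \cite{Tom,RST}. In the torsion-free case, Boero, Castro-Pereira and Tomita \cite{BCT} made the free Abelian group of size $\cc$ countably compact using one selective ultrafilter. In 2026, Trianon Fraga and Rodrigues \cite{TR} did this in ZFC for all torsion-free Abelian groups of that size.

These results leave open how much of countable compactness survives in products. Let $\mathcal S$ be the class of groups that are topologically isomorphic to closed subgroups of products of countably compact Abelian groups. Its members are precompact and \emph{sequentially complete}, that is, their Cauchy sequences converge. The following problems of Dikranjan and Tkachenko are recorded in \cite{DS}.

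\begin{enumerate}[(A)]
\item Is every precompact Abelian group a quotient of a member of $\mathcal S$? Is it a continuous homomorphic image, or a continuous isomorphic image, of one?
\item Does $\mathcal S$ contain all sequentially complete precompact Abelian groups, or at least those of size at most $\cc$?
\end{enumerate}

The best earlier result that we know is in \cite{DT}. Under Martin's Axiom, each precompact Abelian group of size at most $\cc$ can be obtained from countably compact Abelian groups by taking products, closed subgroups and continuous isomorphic images.

We show in ZFC that all parts of (A) have a positive answer, for groups of every cardinality (Theorem \ref{t.main}). Two factors suffice for groups of size at most $2^{\cc}$, and they suffice for all groups if there are two incomparable selective ultrafilters. Both parts of (B) have a negative answer (Theorem \ref{t.counter}).

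\smallskip

One can also ask whether the Comfort--Ross theorem holds for some property closer to countable compactness. A space is \emph{selectively pseudocompact} if, for every sequence $(O_n)$ of non-empty open sets, there are $x_n\in O_n$ such that $(x_n)$ has an accumulation point. This property was introduced in \cite{GO} under the name strong pseudocompactness. Garc\'ia-Ferreira and Tomita \cite{GT1} asked whether it is productive for topological groups. In \cite{GT2} they constructed under CH, for each $k\geq1$, a group $G$ with $G^k$ countably compact and $G^{k+1}$ not selectively pseudocompact. Related questions on powers are discussed in \cite{TT}. We obtain such groups in ZFC (Theorem \ref{t.sp}). We also show that a failure of productivity always occurs in a finite subproduct (Theorem \ref{t.finite}).

\smallskip

Our starting point is the method of \cite{BCT}. Sequences are re-indexed so as to become independent, and independence in an ultrapower allows one to build characters that preserve prescribed ultrafilter limits. We use it to build two countably compact extensions of a given group that are independent over that group. A duality argument takes the place of the stacks of \cite{BCT}, so that torsion is allowed. To avoid selective ultrafilters we use rapidly growing blocks from which a few terms are deleted, a device that we take from \cite{TR}. Iterated ultrapowers were used for related purposes in \cite{HMRS}.

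\subsection{Notation, terminology and basic facts}

Topological groups are Hausdorff. A group is \emph{precompact} if it is a subgroup of a compact group. Pseudocompact groups are precompact \cite{CR}.

We write $\T=\mathbb R/\Z$, and $\|t\|$ is the distance from $t\in\T$ to $0$. A \emph{character} is a homomorphism into $\T$, not necessarily continuous. The characters of an Abelian group $P$ form a compact subgroup of $\T^P$, and for each $a\neq0$ some character satisfies $\|\chi(a)\|\geq\frac14$. We write $P^\#$ for $P$ with the topology generated by all its characters. This is the finest precompact group topology on $P$. Every subgroup $A$ of $P^\#$ is closed and carries the topology of $A^\#$, and every homomorphism $P^\#\to Q^\#$ is continuous. A subgroup $A$ of a topological group $H$ is \emph{$h$-embedded} if each character of $A$ extends to a continuous character of $H$.

The space of free ultrafilters on $\omega$ is $\omega^*$. For $\U\in\omega^*$, we write $x=\ulim{\U}x_n$ if $\{n:x_n\in O\}\in\U$ for each neighborhood $O$ of $x$. The accumulation points of a sequence are its limits along free ultrafilters. The class of $u$ in an ultraproduct is $[u]$, and $P$ is identified with the group of constant classes in $P^\omega/\U$. An ultrafilter $\U\in\omega^*$ is \emph{selective} if each function on $\omega$ is constant or injective on a member of $\U$. Incomparability refers to the Rudin--Keisler order.

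The \emph{leading index} of a nonzero element of a direct sum $\bigoplus_{n\in I}Y_n$, where $I\subseteq\omega$, is the largest $n$ at which it has a nonzero component.

\smallskip

Fix a partition of $\omega$ into consecutive finite intervals $I_l$ such that
\[
|I_l|\geq(l+1)(1+N_l),\qquad\text{where } N_l=\sum_{j<l}|I_j|.
\]
For each $p\in\omega^*$, fix $\tilde p\in\omega^*$ extending the filter of all sets $X$ with $\ulim{p}_l|X\cap I_l|/|I_l|=1$. We will use only the following property.

\begin{enumerate}
\item[$(*)$] If $B\in p$ and there is a constant $\gamma$ with $|I_l\setminus X|\leq\gamma(1+N_l)$ for all $l\in B$, then $X\in\tilde p$.
\end{enumerate}

Let $\mathcal W$ be the set of weak $P$-points, that is, of those $p\in\omega^*$ that are not in the closure of any countable subset of $\omega^*\setminus\{p\}$. Kunen \cite{Kun} proved in ZFC that $|\mathcal W|=2^{\cc}$. A countable subset of $\mathcal W$ is discrete, so its points have pairwise disjoint neighborhoods in $\beta\omega$. Hence countably many distinct $p_j\in\mathcal W$ have pairwise disjoint members $B_j\in p_j$.

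\section{Closed subgroups of products of countably compact groups}\label{s.main}

We begin with a form of the usual diagonal argument.

\begin{lem}\label{l.diag}
Let $H$ be a precompact Abelian group with completion $K$.
\begin{enumerate}[(i)]
\item If $f:K\to L$ is a continuous homomorphism and $C$ is a countably compact subgroup of $L$, then $f^{-1}(C)$ is countably compact.
\item Let $\kappa\geq1$. Then $H$ embeds as a closed subgroup in a product of $\kappa$ countably compact Abelian groups if and only if $H$ is the intersection of $\kappa$ countably compact subgroups of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given $x_n\in f^{-1}(C)$, choose $\U$ such that $(f(x_n))$ has a $\U$-limit in $C$. The $\U$-limit of $(x_n)$ in $K$ belongs to $f^{-1}(C)$.

(ii) If $H=\bigcap_jC_j$, then $H$ is topologically isomorphic to the intersection of $\prod_jC_j$ with the diagonal of $K^\kappa$. Conversely, a closed embedding $H\to\prod_jC_j$ extends to an embedding $(f_j)_j$ of $K$ into the product of the completions of the $C_j$. Then $H=\bigcap_jf_j^{-1}(C_j)$, and (i) applies.
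\end{proof}

The next notion is a version of the round sets of \cite{DT2}.

\begin{defin}
Let $m\in\omega\setminus\{1\}$. A sequence $u$ in an Abelian group is \emph{$m$-round} if $mu(n)=0$ for all $n$ and the map $n\mapsto du(n)$ is finite-to-one for every $d\in\Z\setminus m\Z$. It is \emph{round} if it is $m$-round for some $m$.
\end{defin}

Every injective sequence $x$ has a subsequence that is a translate of a round sequence. Indeed, if $x$ is not $0$-round, let $m$ be the least positive integer such that $mx$ is constant on some infinite set $\{k_0<k_1<\cdots\}$, and put $u(n)=x(k_n)-x(k_0)$. If $du$ is constant on an infinite set, then so is $\gcd(d,m)u$, and therefore $m$ divides $d$.

The following two lemmas play the role of \cite[Lemma 2.5]{BCT}. We prove them in Section \ref{s.proofs}, using the tools of Section \ref{s.tools}.

\begin{lem}\label{l.zfc}
Let $P$ be an Abelian group. To each round $y\in P^\omega$ one can assign a strictly increasing $\sigma_y:\omega\to\omega$ so that the following holds. Given $a\in P\setminus\{0\}$, countably many round sequences $y_j$ and distinct $p_j\in\mathcal W$, there is a character $\chi$ of $P$ such that
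\begin{enumerate}[(1)]
\item $\chi(a)\neq0$ and
\item $\ulim{\tilde p_j}_n\chi(y_j(\sigma_{y_j}(n)))=0$ for every $j$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l.sel}
Let $\U_0,\U_1$ be incomparable selective ultrafilters and $P_0,P_1$ be subgroups of an Abelian group $P$. For $i<2$, let $\rho_i:P_i^\omega/\U_i\to P_i$ be a homomorphism that is the identity on $P_i$. Given $a\in P\setminus\{0\}$ and sequences $u^i_j\in P_i^\omega$ $(i<2,\ j\in\omega)$, there is a character $\chi$ of $P$ such that
\begin{enumerate}[(1)]
\item $\chi(a)\neq0$ and
\item $\ulim{\U_i}_n\chi(u^i_j(n))=\chi(\rho_i[u^i_j])$ for all $i$ and $j$.
\end{enumerate}
\end{lem}

A \emph{promise} in a group $P$ is a triple $(u,\U,e)\in P^\omega\times\omega^*\times P$. A homomorphism $g$ from $P$ to a topological group \emph{keeps} it if $g(e)=\ulim{\U}g(u(n))$. A subgroup is \emph{closed} under it if the subgroup contains $e$ whenever it contains all terms of $u$.

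\begin{prop}\label{p.two}
Let $H$ be a precompact Abelian group whose countable subgroups are $h$-embedded. Assume that $|H|\leq2^{\cc}$ or that there are two incomparable selective ultrafilters. Then $H$ is the intersection of two countably compact subgroups of its completion $K$.
\end{prop}

\begin{proof}
We will construct an Abelian group $P=P_0+P_1$ with $P_0\cap P_1=H$, a set $\mathcal P$ of promises in $P$ and a homomorphism $h:P\to K$ such that:
\begin{enumerate}[(a)]
\item $h$ is the identity on $H$ and keeps every promise in $\mathcal P$;
\item no proper subgroup of $P$ containing $H$ is closed under all promises in $\mathcal P$;
\item $h(P_0)$ and $h(P_1)$ are countably compact;
\item for each $a\in P\setminus\{0\}$ and each countable $\mathcal Q\subseteq\mathcal P$, some character $\chi$ of $P$ keeps the promises in $\mathcal Q$ and has $\chi(a)\neq0$.
\end{enumerate}

We first check that this suffices. Let $R$ be the set of all $a\in P$ for which there are a countable subgroup $A\leq H$ and a countable $\mathcal Q\subseteq\mathcal P$ such that every character that vanishes on $A$ and keeps $\mathcal Q$ vanishes at $a$. Then $R$ is a subgroup containing $H$, and it is closed under all promises in $\mathcal P$. By (b), $R=P$.

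Given $a\neq0$, take such $A$ and $\mathcal Q$, and take $\chi$ from (d). Since $A$ is $h$-embedded, some continuous character $\psi$ of $K$ agrees with $\chi$ on $A$. By (a), the character $\chi-\psi\circ h$ vanishes on $A$ and keeps $\mathcal Q$. Thus $\psi(h(a))=\chi(a)\neq0$. So $h$ is injective, and $h(P_0)\cap h(P_1)=H$.

\smallskip
{\bf The construction when $|H|\leq2^{\cc}$.}
Define a chain $(Q_\alpha:\alpha\leq\omega_1)$ with $Q_0=H$, taking unions at limit ordinals. To obtain $Q_{\alpha+1}$, add to $Q_\alpha$ a new direct summand $\Z/m\Z$ for each $m$ and each $m$-round sequence in $Q_\alpha$. Since $(2^{\cc})^\omega=2^{\cc}$, at most $2^{\cc}$ summands are added altogether. Let $P_0,P_1$ be copies of $Q_{\omega_1}$, and regard them as subgroups of
\[
P=(P_0\oplus P_1)/\{(x,-x):x\in H\}.
\]

Let $e_\xi$ $(\xi\in\Xi)$ be generators of the new summands in both copies, and let $u_\xi$ be the corresponding sequences. The sequence $y_\xi=u_\xi-e_\xi$ is round. Choose distinct $p_\xi\in\mathcal W$, and let $\mathcal P$ consist of the promises $(u_\xi\circ\sigma_{y_\xi},\tilde p_\xi,e_\xi)$. Condition (b) follows by induction on $\alpha$, and (d) is Lemma \ref{l.zfc}.

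Starting from the identity on $H$, define $h$ by recursion on $\alpha$, putting
\[
h(e_\xi)=\ulim{\tilde p_\xi}_n h(u_\xi(\sigma_{y_\xi}(n))).
\]
If $u_\xi$ is $m$-round, then this limit is annihilated by $m$. So $h$ is well defined and satisfies (a). A sequence in $P_i$ lies in the copy of some $Q_\alpha$ with $\alpha<\omega_1$. Hence it has a constant subsequence or a subsequence $b+u_\xi$ with $b,e_\xi\in P_i$. In the second case its image accumulates at $h(b+e_\xi)$. This proves (c).

\smallskip
{\bf The construction from selective ultrafilters.}
Fix $\U\in\omega^*$. For $\alpha\leq\omega_1$ we define groups $Q_\alpha\leq E_\alpha\leq Q_\alpha^\omega/\U$ and homomorphisms $\rho^\alpha:E_\alpha\to Q_\alpha$ and $h^\alpha:Q_\alpha\to K$, all increasing with $\alpha$. We require that $\rho^\alpha$ be the identity on $Q_\alpha$ and that
\begin{equation}\label{e.lim}
h^\alpha(\rho^\alpha[u])=\ulim{\U}h^\alpha(u(n))\quad\text{for }[u]\in E_\alpha.
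\end{equation}
Start with $Q_0=E_0=H$ and the inclusion $h^0$, and take unions at limit ordinals.

At a successor step, put $Q_{\alpha+1}=(Q_\alpha^\omega/\U)/\ker\rho^\alpha$, with quotient map $q$. This map is injective on $Q_\alpha$, which we identify with its image. Then $q$ extends $\rho^\alpha$. Inside $Q_{\alpha+1}^\omega/\U$, let $E_{\alpha+1}$ be the sum of $Q_\alpha^\omega/\U$ and the group of constant classes. These two subgroups meet in $Q_\alpha$, so $q$ and the identity of $Q_{\alpha+1}$ have a common extension $\rho^{\alpha+1}$ to $E_{\alpha+1}$. By \eqref{e.lim}, the formula $h^{\alpha+1}(q[u])=\ulim{\U}h^\alpha(u(n))$ defines an extension of $h^\alpha$. Equation \eqref{e.lim} for $\alpha+1$ holds on both summands of $E_{\alpha+1}$, hence on $E_{\alpha+1}$.

Every sequence in $Q_{\omega_1}$ lies in an earlier $Q_\alpha$, so $E_{\omega_1}=Q_{\omega_1}^\omega/\U$. Carry out this construction for incomparable selective ultrafilters $\U_0,\U_1$, and call the final objects $P_i,\rho_i,h_i$. Define $P$ from $P_0,P_1$ as before, and let $h$ extend $h_0$ and $h_1$. Let $\mathcal P$ consist of all $(u,\U_i,\rho_i[u])$ with $i<2$ and $u\in P_i^\omega$. Conditions (a) and (c) follow from \eqref{e.lim}, condition (b) follows by induction on $\alpha$, and (d) is Lemma \ref{l.sel}.
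\end{proof}

If more factors are allowed, the countable case of Proposition \ref{p.two} takes care of all cardinalities.

\begin{prop}\label{p.many}
Let $H$ be a precompact Abelian group with the following property.
\begin{enumerate}
\item[$(\dagger)$] For each countable subgroup $A\leq H$ there are a countable Abelian group $D$ and a continuous homomorphism $f:H\to D^\#$ that is injective on $A$.
\end{enumerate}
Then the countable subgroups of $H$ are $h$-embedded, and $H\in\mathcal S$.
\end{prop}

\begin{proof}
The first assertion holds because characters of $f(A)$ extend to $D$. Let $K$ be the completion of $H$ and let $z\in K\setminus H$. By Lemma \ref{l.diag}, it is enough to find a countably compact subgroup of $K$ that contains $H$ and omits $z$.

The union of the closures in $K$ of the countable subgroups of $H$ is a countably compact group containing $H$. So we may assume that $z\in\overline A$ for a countable subgroup $A\leq H$. Take $f$ and $D$ from $(\dagger)$, and extend $f$ to $\bar f:K\to L$, where $L$ is the completion of $D^\#$.

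Since $f(A)$ carries its finest precompact topology, $f$ maps $A$ homeomorphically onto $f(A)$. Hence $\bar f$ is injective on $\overline A$, and $\bar f(z)\in\overline{f(A)}\setminus f(A)$. As $f(A)$ is closed in $D^\#$, it follows that $\bar f(z)\notin D$. Proposition \ref{p.two} gives a countably compact group $C$ with $D\leq C\leq L$ and $\bar f(z)\notin C$. The group $\bar f^{-1}(C)$ is as required.
\end{proof}

\begin{teo}\label{t.main}
Let $G$ be a precompact Abelian group.
\begin{enumerate}[(i)]
\item $G^\#\in\mathcal S$. In particular, $G$ is a continuous isomorphic image of a member of $\mathcal S$.
\item $G$ is the image of some $H\in\mathcal S$ under an open continuous homomorphism.
\end{enumerate}
If $|G|\leq2^{\cc}$, or if there are two incomparable selective ultrafilters, then each of $G^\#$ and $H$ is a closed subgroup of a product of two countably compact Abelian groups.
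\end{teo}

\begin{proof}
(i) A countable subgroup of $G$ embeds in a countable divisible group $D$, and the embedding extends to a homomorphism $G\to D$. Thus $G^\#$ satisfies $(\dagger)$, and Proposition \ref{p.many} applies.

(ii) Write $G^{(\alpha)}$ for the direct sum of $\alpha$ copies of $G$. Let $H=G^{(\omega_1)}$, and let $s:H\to G$ be the sum of the coordinates. Give $H$ the initial topology with respect to $s$ and the projections $r_\alpha:H\to(G^{(\alpha)})^\#$, for $\alpha<\omega_1$. This is a precompact group topology. On any given countable subgroup some $r_\alpha$ is injective, so $H$ satisfies $(\dagger)$ by the proof of (i). Hence $H\in\mathcal S$.

The sets $r_\alpha^{-1}(W)\cap s^{-1}(V)$, where $W$ and $V$ are neighborhoods of $0$, form a base at $0$ in $H$. For each $g\in V$, such a set contains the element that equals $g$ at coordinate $\alpha$ and $0$ elsewhere. So its image under $s$ is $V$, and $s$ is open and onto.

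The last assertion follows from Proposition \ref{p.two}, since $|H|\leq|G|\cdot\omega_1$.
\end{proof}

We now turn to (B). The example is modelled on the Arens space.

\begin{teo}\label{t.counter}
There is a countable precompact Boolean group that has no non-trivial convergent sequences, is sequentially complete, and does not belong to $\mathcal S$.
\end{teo}

\begin{proof}
Let $X=\omega\times\omega$. Let $\mathcal I$ be the ideal of sets $A\subseteq X$ such that $A\cap(\{n\}\times\omega)$ is finite for all but finitely many $n$. Let $H$ be the group of finite subsets of $X$ under symmetric difference. Embed $H$ in $\F^{\mathcal I\cup\{X\}}$ by putting $s(A)=|s\cap A|\bmod2$, and let $K$ be its closure.

Let $(s_n)$ be an injective sequence in $H$. After passing to a subsequence, we can choose $t_n\in s_n\setminus\bigcup_{j<n}s_j$. Every infinite subset of $X$ has an infinite subset in $\mathcal I$, so we may also assume that $\{t_n:n\in\omega\}\in\mathcal I$. By deciding recursively whether $t_n\in A$, we obtain $A\subseteq\{t_n:n\in\omega\}$ with $s_n(A)=1$ for all $n$. Thus $(s_n)$ does not converge to $0$, and $H$ has no non-trivial convergent sequences. The consecutive differences of a Cauchy sequence converge to $0$, so $H$ is sequentially complete.

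Let $C$ be a countably compact group with $H\leq C\leq K$. For each $n$, choose an accumulation point $z_n\in C$ of the sequence $(\{(n,m)\}:m\in\omega)$. Then $z_n(X)=1$, and for each $A\in\mathcal I$ we have $z_n(A)=0$ for all large $n$. So $(z_n)$ converges to the point $z$ with $z(X)=1$ and $z|_{\mathcal I}=0$. Therefore $z$ belongs to every such $C$. But $z\notin H$, because $\mathcal I$ contains the singletons. By Lemma \ref{l.diag}, $H\notin\mathcal S$.
\end{proof}

\section{Selective pseudocompactness in products of groups}\label{s.sp}

Selective pseudocompactness does not pass to closed subgroups, so the diagonal argument is of no use here. We must exclude accumulation points for all selections from a sequence of open sets. For this we arrange that any $k$ sequences sharing an ultrafilter avoid one of $k+1$ regions of the group.

\begin{teo}\label{t.sp}
For each $k\geq1$ there is a Boolean topological group $G$ of size $\cc$, without non-trivial convergent sequences, such that $G^k$ is countably compact and $G^{k+1}$ is not selectively pseudocompact.
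\end{teo}

\begin{proof}
We work with vector spaces over $\F$.

\smallskip
{\bf The group.}
We define $G=\bigcup_{\alpha<\omega_1}G_\alpha$ and a linear map $\pi:G\to\F^\omega$. Let $G_0$ be the space of finitely supported elements of $\F^\omega$, let $\pi$ be the inclusion on $G_0$, and take unions at limit ordinals. A tuple $(x^j:j<r)$ of sequences in $G_\alpha$, with $1\leq r\leq k$, is \emph{ready} if each non-trivial linear combination of the $x^j$ is an injective sequence and each $\pi\circ x^j$ converges. To obtain $G_{\alpha+1}$, add new basis vectors $e^j$ $(j<r)$ for each ready tuple, and put $\pi(e^j)=\lim_n\pi(x^j(n))$. Then $|G|=\cc$. We index the tuples used at all stages by $\xi\in\Xi$, where $|\Xi|=\cc$.

Let $v(g)$ be the least $t$ with $\pi(g)(t)=1$, and let $v(g)=\infty$ if $\pi(g)=0$. If the finite values among $v(g_1),\dots,v(g_s)$ are distinct, then $v(g_1+\dots+g_s)=\min_t v(g_t)$. In particular, $v$ takes at most $d$ finite values on a subspace of dimension $d$.

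Let $Y_\xi(n)$ be the span of the vectors $x^j_\xi(n)-e^j_\xi$. By readiness, a finite subspace meets only finitely many $Y_\xi(n)$ non-trivially. The minimum of $v$ on $Y_\xi(n)$ tends to infinity with $n$, and the finite values of $v$ on each $Y_\xi(n)$ miss a residue class modulo $k+1$. We may therefore replace the tuple $(x^j_\xi)_j$ by a subsequence such that:
\begin{enumerate}[(a)]
\item the sum of the spaces $Y_\xi(n)$, for $n\in\omega$, is direct;
\item no finite value of $v$ is taken on two of these spaces;
\item the finite values of $v$ on all of them miss one residue $i_\xi\leq k$.
\end{enumerate}
From (b) and (c) we obtain:
\begin{enumerate}
\item[(d)] $v$ takes no finite value congruent to $i_\xi$ modulo $k+1$ on $\sum_nY_\xi(n)$.
\end{enumerate}

Choose distinct $p_\xi\in\mathcal W$. Call a linear map $G\to\F$ \emph{admissible} if it keeps all the promises $(x^j_\xi,\tilde p_\xi,e^j_\xi)$. Give $G$ the topology generated by the admissible maps. The coordinates of $\pi$ are admissible, so $\pi$ is continuous.

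\smallskip
{\bf The $k$-th power.}
Any $k$ sequences in $G$ lie in some $G_\alpha$. Pass to a subsequence on which their images under $\pi$ converge and each of their linear combinations is constant or injective. If they are not all constant, then a basis of their span modulo constant sequences is a ready tuple, with some index $\xi$. Along the subsequence chosen for $\xi$, each member of this tuple has a $\tilde p_\xi$-limit, and hence so does each of the $k$ given sequences. Thus $G^k$ is countably compact.

\smallskip
{\bf Extending linear maps.}
Given a countable subset of $G$, a closing-off argument gives a countable $T\subseteq\Xi$ such that the space $A$ spanned by $G_0$ and the $e^j_\xi$ $(\xi\in T)$ contains the given set and all terms of the $x^j_\xi$ $(\xi\in T)$. Choose pairwise disjoint $B_\xi\in p_\xi$ for $\xi\in T$, and let $B$ be their union. Put
\[
Z_l=\bigoplus_{n\in I_l}Y_\xi(n)\ \text{ for } l\in B_\xi,\qquad Z_l=0\ \text{ for } l\notin B,\qquad V_l=\sum_{t<l}Z_t.
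\]
Note that $\dim V_l\leq kN_l$.

\smallskip
\emph{Claim.} Let $W$ be a subspace of $A$, and suppose that $\dim(W\cap V_{l+1})\leq\gam(1+N_l)$ for some constant $\gamma$ and all $l\in B$. Then every linear map $W\to\F$ has an admissible extension.

\smallskip
To prove this, we extend the map from $W+V_l$ to $W+V_{l+1}$ for each $l$ in turn. We may assume that $l\in B_\xi$. The space $Z_l\cap(W+V_l)$ is contained in $(W\cap V_{l+1})+V_l$, so its nonzero elements have at most $(\gamma+k)(1+N_l)$ leading indices. Delete these indices from $I_l$, and call the rest $J_l$. Then $\bigoplus_{n\in J_l}Y_\xi(n)$ meets $W+V_l$ trivially, so we can choose the extension to vanish on it.

After $\omega$ steps, extend the map arbitrarily to $A$. By $(*)$, $\bigcup_{l\in B_\xi}J_l\in\tilde p_\xi$, so the promises with $\xi\in T$ are kept. For $\xi\notin T$, define the value at $e^j_\xi$ to be the required limit, by recursion on $\alpha$. This proves the Claim.

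Applying the Claim to one-dimensional subspaces shows that $G$ is Hausdorff. An injective sequence in $A$ has a subsequence $(b_t)$ with $b_t\notin V_{t+1}+\langle b_0,\dots,b_{t-1}\rangle$. The span $W$ of this subsequence satisfies $\dim(W\cap V_{l+1})\leq l\leq N_l$, so some admissible map takes alternating values on $(b_t)$. Hence $G$ has no non-trivial convergent sequences.

\smallskip
{\bf The $(k+1)$-st power.}
Consider the non-empty open sets
\[
O_n=\prod_{i\leq k}\{g\in G:v(g)=(k+1)n+i\}.
\]
Suppose that points $(a^i_n)_{i\leq k}\in O_n$ accumulate at $(a^i)_{i\leq k}$. Since $\pi(a^i_n)\to0$, we have $\pi(a^i)=0$. Subtracting $a^i$ does not change $v$, so we may assume that $a^i=0$ for all $i$.

For fixed $i$, the vectors $a^i_n$ form a basis of their span $S_i$. On $S_i\setminus\{0\}$ the function $v$ is finite and congruent to $i$ modulo $k+1$. Choose $T$, $A$, $B_\xi$, $Z_l$ and $V_l$ as above, with all $S_i\subseteq A$.

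Let $\Lambda_l$ be the set of leading indices, with respect to these bases, of the nonzero elements of the spaces $S_i\cap V_l$, for $i\leq k$. These sets increase with $l$, we have $\Lambda_0=\emptyset$, and $|\Lambda_l|\leq(k+1)kN_l$. Define a partition $\omega=X_0\cup\dots\cup X_k$ as follows. If $n\in\Lambda_{l+1}\setminus\Lambda_l$, then $l\in B_\xi$ for a unique $\xi\in T$, and we put $n$ in $X_{i_\xi}$. All remaining $n$ go to $X_0$.

Let $W_i$ be the span of $\{a^i_n:n\in X_i\}$, and let $l\in B_\xi$. If $i=i_\xi$, then $W_i\cap Z_l=0$ by (d), so
\[
\dim(W_i\cap V_{l+1})\leq\dim(V_{l+1}/Z_l)\leq kN_l.
\]
If $i\neq i_\xi$, then the leading indices of the nonzero elements of $W_i\cap V_{l+1}$ lie in $X_i\cap\Lambda_{l+1}\subseteq\Lambda_l$. So the projection to the coordinates in $\Lambda_l$ is injective on this space, and
\[
\dim(W_i\cap V_{l+1})\leq(k+1)kN_l.
\]
By the Claim, there are admissible maps $\chi_i$ with $\chi_i(a^i_n)=1$ for all $n\in X_i$. The neighborhood $\prod_{i\leq k}\ker\chi_i$ of $0$ contains none of the selected points, a contradiction.
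\end{proof}

In the next theorem the groups need not be Abelian.

\begin{teo}\label{t.finite}
A product of topological groups is selectively pseudocompact if and only if all its finite subproducts are. Consequently, the cardinals $\alpha\geq2$ that occur as the least exponent for which a power $G^\alpha$ of a topological group fails to be selectively pseudocompact are exactly the finite ones.
\end{teo}

\begin{proof}
Selective pseudocompactness passes to continuous images, which gives one implication. For the other, let $(O_n)$ be a sequence of non-empty basic open sets in $\prod_jG_j$. They restrict only countably many coordinates, so we may assume that the index set is $\omega$.

Each $G_j$ is pseudocompact, hence precompact, so its topology is generated by continuous homomorphisms to metrizable groups. Combining countably many of these gives a continuous homomorphism $\pi_j$ of $G_j$ onto a metrizable group $M_j$ such that the $j$-th factor of each $O_n$ contains the preimage of a non-empty open set. The group $M_j$ is pseudocompact and metrizable, hence compact.

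Let $\pi=\prod_j\pi_j$ and $M=\prod_jM_j$. After shrinking $O_n$, we may assume that $O_n=\pi^{-1}(W_n)$, where the $W_n$ are non-empty basic open subsets of $M$ whose diameters tend to $0$. After passing to a subsequence, the $W_n$ converge to a point of $M$. Since $\pi$ is onto, after a translation this point is the identity.

Partition $\omega$ into infinite sets $X_k$. For each $k$, select points from the projections of the $O_n$ $(n\in X_k)$ to $\prod_{j\leq k}G_j$ so that they accumulate at some $z_k$. Then $z_k\in\prod_{j\leq k}\ker\pi_j$. Multiplying the selected points by $z_k^{-1}$ keeps them in the same open sets and makes them accumulate at the identity. Extend them to points $x_n\in O_n$. Each basic neighborhood of the identity restricts only the coordinates up to some $k$, so it contains $x_n$ for infinitely many $n\in X_k$.

The last assertion now follows from Theorem \ref{t.sp}.
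\end{proof}

\section{About independence in ultraproducts}\label{s.tools}

\subsection{Prescribing limits}

The following form of Kronecker's theorem replaces the arc equations of \cite{BCT}.

\begin{lem}\label{l.kron}
Let $P_n$ $(n\in\omega)$ be Abelian groups, let $\U\in\omega^*$ and let $u_0,\dots,u_{r-1}\in\prod_nP_n$. Let $\theta$ be a character of a subgroup of $\prod_nP_n/\U$ that contains the classes $[u_j]$. For every $\epsilon>0$ there are characters $\chi_n$ of $P_n$ such that
\[
\|\ulim{\U}_n\chi_n(u_j(n))-\theta[u_j]\|<\epsilon\quad\text{for all }j<r.
\]
\end{lem}

\begin{proof}
As $(\chi_n)$ varies, the vectors $(\ulim{\U}_n\chi_n(u_j(n)))_{j<r}$ form a subgroup $S$ of $\T^r$. Suppose that $(\theta[u_j])_{j<r}\notin\overline S$. Then some continuous character of $\T^r$, given by integers $c_j$, vanishes on $S$ but not at this point. Put $w=\sum_jc_ju_j$. Since $\theta[w]\neq0$, the set $\{n:w(n)\neq0\}$ belongs to $\U$. For $n$ in this set, choose $\chi_n$ with $\|\chi_n(w(n))\|\geq\frac14$. Then $\ulim{\U}\chi_n(w(n))\neq0$, contrary to the choice of the $c_j$.
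\end{proof}

\subsection{The step at a single block}

Call a finite family $(y_n)$ in an Abelian group \emph{$(m,M)$-independent} if $my_n=0$ for all $n$, and every relation $\sum_nc_ny_n=0$ with integers $|c_n|\leq M$ has all $c_n\in m\Z$. For torsion-free groups, the next lemma is the fusion step of \cite{TR}.

\begin{lem}\label{l.step}
Let $m\in\omega\setminus\{1\}$, let $R\in\omega$, let $I\subseteq\omega$ be finite and let $\epsilon>0$. There is $M\in\omega$ with the following property. Suppose that $\chi$ is a character of an Abelian group $P$, that $F\subseteq P$ has at most $R$ elements, and that $(y_n:n\in I)$ is $(m,M)$-independent in $P$. Then there are $J\subseteq I$ and a character $\chi'$ of $P$ such that
\begin{enumerate}[(i)]
\item $|I\setminus J|\leq(m+1)R$;
\item $\|\chi'(g)-\chi(g)\|<\epsilon$ for all $g\in F$;
\item $\|\chi'(y_n)\|<\epsilon$ for all $n\in J$.
\end{enumerate}
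\end{lem}

\begin{proof}
Suppose that for every $M$ there is a counterexample, consisting of $P_M$, $\chi_M$, $\{g_j(M):j<R\}$ and $(y_n(M):n\in I)$. Fix $\U\in\omega^*$. In $\prod_MP_M/\U$, the classes $[y_n]$ form a basis of a free $\Z/m\Z$-module $Y$. Let $\Gamma$ be the group generated by the $[g_j]$. Every subgroup of $\Gamma$ is generated by at most $R$ elements.

If $m=0$, then nonzero elements of $\Gamma\cap Y$ with distinct leading indices are independent over $\Z$. So there are at most $R$ such indices, and we delete them from $I$. If $m>0$ and $q$ is a prime dividing $m$, then elements of $\Gamma\cap Y$ of order $q$ with distinct leading indices are independent over $\Z/q\Z$. There are again at most $R$ such indices, and we delete them for every $q$.

In both cases the remaining set $J$ satisfies (i), and $Y_J=\langle[y_n]:n\in J\rangle$ meets $\Gamma$ trivially. Define a character $\theta$ of $\Gamma\oplus Y_J$ by $\theta[g]=\ulim{\U}_M\chi_M(g(M))$ on $\Gamma$ and $\theta=0$ on $Y_J$. Apply Lemma \ref{l.kron} to the $g_j$ and the $y_n$ $(n\in J)$. It gives characters $\chi'_M$ that satisfy (ii) and (iii) for all $M$ in a member of $\U$, a contradiction.
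\end{proof}

\subsection{Selecting disjoint intervals}

We also need two known facts. The first is \cite[Lemma 2.3]{BCT}, and the second is due to Tomita and Watson \cite{TW}.

\begin{lem}\label{l.known}
\begin{enumerate}[(i)]
\item If $\U$ is selective and $B_k\in\U$ for $k\in\omega$, then there is a strictly increasing sequence $(n_k)$ with $n_k\in B_k$ and $\{n_k:k\in\omega\}\in\U$.
\item Let $\U_0,\U_1$ be incomparable selective ultrafilters. For $i<2$, let $(n^i_k)_k$ be strictly increasing, with $k<n^i_k$ and $\{n^i_k:k\in\omega\}\in\U_i$. Then there are $J_0,J_1\subseteq\omega$ such that $\{n^i_k:k\in J_i\}\in\U_i$ and the intervals $[k,n^i_k]$, for $i<2$ and $k\in J_i$, are pairwise disjoint.
\end{enumerate}
\end{lem}

\section{Constructing the characters: the proofs of Lemmas \ref{l.zfc} and \ref{l.sel}}\label{s.proofs}

In both proofs we put $\epsilon_l=2^{-l-4}$ and start with a character $\chi_0$ such that $\|\chi_0(a)\|\geq\frac14$. We correct it in $\omega$ steps, each of which nearly preserves the values obtained earlier.

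\begin{proof}[Proof of Lemma \ref{l.zfc}]
\ 

{\bf The subsequences.}
Let $y$ be $m$-round, and let $M_l$ be given by Lemma \ref{l.step} for $m$, $1+N_l$, $I_l$ and $\epsilon_l$. Choose a strictly increasing $\sigma_y$ such that $(y(\sigma_y(n)):n\in I_l)$ is $(m,M_l)$-independent for each $l$. This can be done one term at a time. The next value $t$ of $\sigma_y$ has only to avoid finitely many equations $dy(t)=g$ with $d\notin m\Z$, and each of them has finitely many solutions $t$.

\smallskip
{\bf The corrections.}
Let $y_j$ be $m_j$-round, and write $z_j=y_j\circ\sigma_{y_j}$. Choose pairwise disjoint $B_j\in p_j$. Let $F_0=\{a\}$. Put $F_{l+1}=F_l\cup\{z_j(n):n\in I_l\}$ if $l\in B_j$, and $F_{l+1}=F_l$ if $l$ lies in no $B_j$. Then $|F_l|\leq1+N_l$.

If $l$ lies in no $B_j$, let $\chi_{l+1}=\chi_l$. If $l\in B_j$, then Lemma \ref{l.step} gives a set $J_l\subseteq I_l$ with $|I_l\setminus J_l|\leq(m_j+1)(1+N_l)$ and a character $\chi_{l+1}$ such that
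\[
\|\chi_{l+1}(g)-\chi_l(g)\|<\epsilon_l\ \ (g\in F_l),\qquad
\|\chi_{l+1}(z_j(n))\|<\epsilon_l\ \ (n\in J_l).
\]

{\bf The character.}
Let $\chi$ be an accumulation point of $(\chi_l)$ in the compact group of characters of $P$. For $g\in F_l$ we have $\|\chi(g)-\chi_l(g)\|\leq2\epsilon_l$. In particular, $\|\chi(a)\|\geq\frac18$. For $l\in B_j$ and $n\in J_l$,
\[
\|\chi(z_j(n))\|\leq\epsilon_l+2\epsilon_{l+1}=2\epsilon_l.
\]
Thus $\chi(z_j(n))$ converges to $0$ on $\bigcup_{l\in B_j}J_l$, and this set belongs to $\tilde p_j$ by $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.sel}]
We follow the scheme of \cite[Section 4]{BCT}.

\smallskip
{\bf The members of the ultrafilters.}
Inside $P^\omega/\U_i$, the subgroups $P$ and $P_i^\omega/\U_i$ meet in $P_i$. So $\rho_i$ extends to a homomorphism $\bar\rho_i$ from their sum to $P$ that is the identity on $P$. Put $e^i_j=\rho_i[u^i_j]$ and
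\[
F_k=\{a\}\cup\{e^i_j,\,u^i_j(n):i<2,\ j\leq k,\ n\leq k\}.
\]
Let $B^i_k$ be the set of all $n>k$ such that, for every character $\chi$ of $P$, there is a character $\chi'$ with
\begin{equation}\label{e.step}
\|\chi'(g)-\chi(g)\|<\epsilon_k\ \ (g\in F_k),\qquad
\|\chi'(u^i_j(n))-\chi(e^i_j)\|<\epsilon_k\ \ (j\leq k).
\end{equation}

For a fixed $\chi$, apply Lemma \ref{l.kron} to $\theta=\chi\circ\bar\rho_i$, the constant sequences with values in $F_k$, and the $u^i_j$ $(j\leq k)$. It shows that \eqref{e.step} can be achieved with $\epsilon_k/2$ in place of $\epsilon_k$ for all $n$ in a member of $\U_i$. By compactness, there are finitely many characters such that every character is within $\epsilon_k/2$ of one of them on $F_k$. Intersecting the corresponding members of $\U_i$, we get $B^i_k\in\U_i$.

\smallskip
{\bf The corrections.}
By Lemma \ref{l.known}, there are $k_0<n_0<k_1<n_1<\cdots$ and $i_t<2$ such that $n_t\in B^{i_t}_{k_t}$ for all $t$, and $\{n_t:i_t=i\}\in\U_i$ for both $i$. Obtain $\chi_{t+1}$ from $\chi_t$ by \eqref{e.step}, with $i=i_t$, $k=k_t$ and $n=n_t$.

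\smallskip
{\bf The character.}
Let $\chi$ be an accumulation point of $(\chi_t)$. For $g\in F_{k_t}$ we have $\|\chi(g)-\chi_t(g)\|\leq2\epsilon_{k_t}$, so $\chi(a)\neq0$. If $i_t=i$ and $j\leq k_t$, then $e^i_j\in F_{k_t}$ and $u^i_j(n_t)\in F_{k_{t+1}}$. Hence
\[
\|\chi(u^i_j(n_t))-\chi(e^i_j)\|\leq2\epsilon_{k_{t+1}}+\epsilon_{k_t}+2\epsilon_{k_t}\leq4\epsilon_{k_t}.
\]
Since $\{n_t:i_t=i\}\in\U_i$, condition (2) follows.
\end{proof}

\section{Questions and comments}

Problem (A) has a negative answer for non-Abelian groups. We use a theorem of Thom \cite{Thom}: for every $n\geq1$ and $\epsilon>0$, the free group of rank two contains a word $w\neq1$ such that $w(x,y)$ is within $\epsilon$ of the identity, in the operator norm, for all $x,y\in U(n)$.

\begin{prop}
Let $G$ be a countable topological group containing a free subgroup of rank two, for instance a free subgroup of $SO(3)$ of rank two. Then $G$ is not a continuous homomorphic image of a sequentially complete precompact group.
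\end{prop}

\begin{proof}
Suppose that $f:H\to G$ is such a homomorphism. Choose $a,b\in H$ whose images freely generate a free group of rank two. For $n\geq1$, let $w_n$ be Thom's word for $n$ and $2^{-n}$, and put $g_n=w_n(a,b)$. For sequences $t$ of zeros and ones, the products $g_1^{t(1)}g_2^{t(2)}\cdots$ converge uniformly in $t$ in each finite-dimensional unitary representation. By the Peter--Weyl theorem and sequential completeness, they define a continuous map $\varphi$ from the Cantor set to $H$. Since $G$ is countable, the Baire category theorem shows that $f\circ\varphi$ is constant on a basic open set. This gives $f(g_n)=1$ for all large $n$, which is impossible.
\end{proof}

In the second construction of Proposition \ref{p.two}, every sequence in $h(P_i)$ has a $\U_i$-limit in $h(P_i)$. This cannot be achieved in ZFC for $H=\Z^\#$. Indeed, it is consistent that any two free ultrafilters have a common free Rudin--Keisler predecessor \cite{BS}, and in that case the product of two such groups is countably compact. This does not rule out other pairs of factors.

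\begin{question}
Is every precompact Abelian group of size greater than $2^{\cc}$ a quotient of a closed subgroup of a product of two countably compact groups
\begin{enumerate}[(a)]
\item in ZFC?
\item if there is one selective ultrafilter?
\end{enumerate}
\end{question}

Theorem \ref{t.counter} shows that membership in $\mathcal S$ is not determined by convergent sequences.

\begin{question}
Which countable precompact Abelian groups belong to $\mathcal S$? Is there a criterion in terms of their continuous characters?
\end{question}

The proof of Theorem \ref{t.sp} relies on linear algebra over a finite field.

\begin{question}
Is there in ZFC a countably compact free Abelian group whose square is not selectively pseudocompact?
\end{question}

\end{document}
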